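\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GK}{\mathrm{G}_K}
\newcommand{\Sw}{\mathrm{Sw}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ord}{ord}
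\DeclareMathOperator{\disc}{disc}

\title{Models of Hyperelliptic Curves with Wild Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y^2=f(x)$ be a hyperelliptic curve of genus $g$ over a complete discretely valued field whose residue field is algebraically closed of odd characteristic $p$. Under a tameness hypothesis, Faraggi and Nowell recovered the dual graph of the minimal strict normal crossings model from the cluster picture, the valuation of the leading coefficient and the Galois action on the roots of $f$. We find exactly which Galois actions allow this: they are those in which every orbit has size not divisible by $p^2$ or Swan conductor less than $p$. In particular, their conclusion holds for all curves of genus $g$ if and only if $p^2>2g+1$. For an arbitrary action we bound the number of dual graphs that can occur, and show that the bound has the correct order of growth.
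\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The special fibre of a regular model controls much of the local arithmetic of a curve, including its Tamagawa number and the existence of rational points. For a hyperelliptic curve one would like to read this fibre off from the distances between the branch points, which are recorded by the cluster picture of \cite{DDMM}. This is known to be possible when the ramification is tame. In this paper we determine how far it is possible when the ramification is wild.

Throughout, $K$ is complete for a normalised discrete valuation $v$, its residue field $k$ is algebraically closed of characteristic $p>2$, and $\GK$ is its absolute Galois group. We consider hyperelliptic curves of genus $g\geq2$,
\[
C:\ y^2=f(x)=c_f\prod_{r\in\Rcal}(x-r),\qquad |\Rcal|\in\{2g+1,2g+2\}.
\]
The \emph{reduction type} of $C$ is the dual graph, labelled with genera and multiplicities, of the special fibre of its minimal strict normal crossings (SNC) model.

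\begin{definition}
A \emph{cluster} is a non-empty intersection $\s$ of $\Rcal$ with a disc in $\Kbar$. When $|\s|>1$, its \emph{depth} is $d_\s=\min_{r,r'\in\s}v(r-r')$. The \emph{cluster data} of $C$ consist of the clusters with their depths, the integer $v(c_f)$, and the action of $\GK$ on $\Rcal$. Thus two curves have the same cluster data if their leading coefficients have the same valuation and there is a $\GK$-equivariant bijection between their roots which preserves every $v(r-r')$.
\end{definition}

Faraggi and Nowell \cite[Theorem~1.2]{FN}, extending the semistable case \cite{DDMM}, proved that the cluster data determine the reduction type if $C$ becomes semistable over a tame extension. This hypothesis is automatic for $p>2g+1$. It is also the setting of the recent genus $2$ dictionary \cite{ACDL}. Without tameness, Muselli \cite{Mus} constructs an SNC model of any $C$, and Obus and Srinivasan \cite{OS} construct the minimal one, even for superelliptic curves; see also \cite{Dok,KW}. The input to these two constructions is a collection of MacLane valuations, which record how well the roots can be approximated by elements of smaller degree. They do not say whether the cluster data suffice. For certain wild quotient singularities, resolutions have been related to ramification invariants in \cite{Lor,OW,Wae}.

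Our answer involves one invariant of each Galois orbit of roots.

\begin{definition}
Let $X$ be a finite transitive $\GK$-set and $K_X/K$ the corresponding extension, of degree $|X|$. The \emph{Swan conductor} of $X$ is
\[
\Sw_X=v(\disc K_X/K)-|X|+1 .
\]
It vanishes exactly when $p\nmid|X|$. We call $X$ \emph{mild} if $p^2\nmid|X|$ or $\Sw_X<p$.
\end{definition}

\begin{thm}\label{thm:main}
Let $\Omega$ be a finite $\GK$-set with $|\Omega|\geq5$. The following are equivalent.
\begin{enumerate}
\item For hyperelliptic curves over $K$ with $\Rcal\cong\Omega$ as a $\GK$-set, the cluster data determine the reduction type.
\item Every orbit in $\Omega$ is mild.
\end{enumerate}
\end{thm}

Under the hypothesis of \cite{FN}, every orbit has Swan conductor $0$. Theorem \ref{thm:main} also gives the exact range of primes.

\begin{cor}\label{cor:range}
Fix $K$ and $g\geq2$. The cluster data determine the reduction type of every hyperelliptic curve of genus $g$ over $K$ if and only if $p^2>2g+1$.
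\end{cor}

For instance, in genus $2$ and $3$ the tameness hypothesis can be dropped for every odd $p$. The implication (ii)$\Rightarrow$(i) is a special case of the next result, which assumes nothing about the Galois action.

\begin{thm}[Number of reduction types]\label{thm:count}
\leavevmode
\begin{enumerate}
\item The curves over $K$ with given cluster data have at most
\[
\prod_{X}\binom{h_X+a_X-1}{a_X-1},\qquad a_X=\ord_p|X|,\quad h_X=\left\lfloor\frac{\Sw_X-1}{p-1}\right\rfloor,
\]
reduction types. The product is over the orbits $X\subseteq\Rcal$ with $a_X\geq2$.
\item Suppose $K$ has characteristic $p$, and let $a\geq2$. There is a constant $\gamma=\gamma(p,a)>0$ with the following property. For every large integer $W$ prime to $p$ there are cluster data, with $\Rcal$ a single orbit of size $p^a$ and Swan conductor $W$, which give rise to at least $\gamma W^{a-1}$ reduction types.
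\end{enumerate}
\end{thm}

\begin{remark}
The positive results use the Galois action only through the partition of $\Rcal$ into orbits and the integers $\Sw_X$. If some orbit is not mild, Theorem \ref{thm:main} says that some cluster picture is ambiguous. We do not classify the individual ambiguous pictures.
\end{remark}

The positive results are explicit. Write $D(r,t)=\{z\in\Kbar: v(z-r)\geq t\}$, and call $m(D)=\min_{z\in D}[K(z):K]$ the \emph{degree} of a disc $D$. Theorem \ref{thm:fibre} lists the components and chains of an SNC model in terms of the cluster data and the degrees of the discs which meet $\Rcal$. In the range of Corollary \ref{cor:range} these degrees have a closed form.

\begin{thm}[Degrees of discs]\label{thm:degrees}
Let $r$ lie in an orbit $X\subseteq\Rcal$ with $p^2\nmid|X|$. Let $D=D(r,t)$, and let $o(D)$ be the number of conjugates of the cluster $D\cap\Rcal$. If $p\nmid|X|$ then $m(D)=o(D)$. Otherwise, let $\s$ be the smallest cluster containing $r$ whose number of conjugates is prime to $p$. Then
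\[
m(D)=\begin{cases}p\cdot o(D)&\text{if }\ d_\s-\dfrac{\Sw_X}{(p-1)|X|}<t\leq d_\s,\\[2mm] o(D)&\text{otherwise.}\end{cases}
\]
\end{thm}

Here is a failure in the smallest possible genus.

\begin{eg}\label{eg:genus4}
Let $K$ be the completion of $\Q_3^{\mathrm{ur}}$ and let $\pi^9=3$. The minimal polynomials of $\pi^4$ and $\pi^3+\pi^4$ define the genus $4$ curves
\[
C_1:y^2=x^9-81,\qquad C_2:y^2=(x^3-3)^3-81(2x^4+3x^2+3x+1).
\]
They have the same cluster data: $\Rcal$ has depth $\frac{11}{18}$ and is the union of three clusters of size $3$ and depth $\frac{17}{18}$. Their reduction types are shown below; all components are rational. The component groups of their Jacobians have orders $9$ and $1$. The details are in Example \ref{eg:genus4details}.
\begin{center}
\begin{tikzpicture}[every node/.style={font=\small,inner sep=2pt}]
\node (a) at (0,0) {$\mathbf 9$};
\node (b) at (-0.9,0) {$2$}; \node (c) at (-1.8,0) {$1$};
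\node (d) at (0.9,0) {$2$}; \node (e) at (1.8,0) {$1$};
\node (f) at (0,0.8) {$5$}; \node (g) at (0.9,0.8) {$1$};
\draw (c)--(b)--(a)--(d)--(e); \draw (a)--(f)--(g);
\node at (0,-0.6) {$C_1$};
\node (h) at (4.2,0) {$1$}; \node (i) at (5.1,0) {$\mathbf 6$};
\node (j) at (6,0) {$3$}; \node (k) at (6.9,0) {$\mathbf{18}$};
\node (l) at (7.8,0) {$9$}; \node (m) at (5.1,0.8) {$2$}; \node (n) at (6.9,0.8) {$6$};
\draw (h)--(i)--(j)--(k)--(l); \draw (i)--(m); \draw (k)--(n);
\node at (6,-0.6) {$C_2$};
\end{tikzpicture}
\end{center}
\end{eg}

The reason for the threshold is as follows. As a disc shrinks to a root in $X$, its degree acquires $a_X$ factors of $p$. The cluster picture does not locate them, but the Swan conductor imposes one relation on their positions. This is enough if $a_X=1$. If $a_X\geq2$, integrality conditions still leave only one solution when $\Sw_X<p$.

Sections \ref{sec:discs} and \ref{sec:models} contain background on discs and on models. In Section \ref{sec:fibre} we describe the special fibre in terms of degrees. These three sections consist mostly of known material, credited there and proved in the form that we need. The new arguments are in Section \ref{sec:degrees}, where we count the possible degrees, and in Section \ref{sec:same}, where we construct curves with equal cluster data and different reduction types. The main theorems are deduced in Section \ref{sec:main}.

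\subsection{Notation}
We write $\OO_K$ for the ring of integers and $\pi_K$ for a uniformiser, and we extend $v$ to $\Kbar$. Every extension of $K$ of degree $n$ has value group $\frac1n\Z$ and residue field $k$. The denominator of $w\in\Q$ is $\den(w)$. The right limit of a function $m$ at $s$ is $m(s+)$. The remaining notation is defined in the following places.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$o(D),\ m(D),\ v_D,\ s(D)$ & (\ref{def:disc}) & essential component & (\ref{def:essential})\\
$o_P,\ m_P,\ \langle P,Q\rangle$ & (\ref{def:point}) & $T,\ T^+,\ \ell_P,\ \nu$ & (\S\ref{subsec:tree})\\
chain of type $(\mu;w,w')$ & (\ref{def:chain}) & admissible function & (\ref{def:admissible})
\end{tabular}
\end{center}

\section{Background - Discs and Degrees}\label{sec:discs}

\subsection{Mean Depth}
We identify a closed point $P$ of $\mathbb A^1_K$ with a $\GK$-orbit in $\Kbar$. Its monic irreducible polynomial is $\phi_P$, and $\deg P=\deg\phi_P$. Inseparable points are allowed, and roots are counted with multiplicity.

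\begin{definition}\label{def:disc}
Let $D=D(\alpha,t)$ be a disc of depth $t\in\R$. Let $o(D)$ be the number of its $\GK$-conjugates and $m(D)$ its degree. For $h=c\prod_i(x-\beta_i)$ put
\[
v_D(h)=v(c)+\sum_i\min\{t,v(\alpha-\beta_i)\}.
\]
The \emph{mean depth} of $D$ is $s(D)=v_D(\phi_P)/\deg P$, where $P$ is any closed point meeting $D$.
\end{definition}

The roots of $\phi_P$ are equally distributed among the conjugates of $D$. Hence $s(D)$ does not depend on $P$, and $D$ contains $\deg P/o(D)$ roots of $\phi_P$. For fixed $\alpha$, the map $t\mapsto s(D(\alpha,t))$ is therefore an increasing piecewise linear bijection of $\R$ which satisfies
\begin{equation}\label{eq:dt}
s=t\ \text{ for }t\ll0,\qquad dt=o\,ds .
\end{equation}
Mean depth is the analogue of the skewness of \cite{FJ}.

\begin{definition}\label{def:point}
For a closed point $P$, let $o_P(s)$ and $m_P(s)$ be the values of $o$ and $m$ on a disc of mean depth $s$ which meets $P$. For $Q\neq P$, let $\langle P,Q\rangle$ be the largest mean depth of a disc meeting both $P$ and $Q$. Put $\langle P,P\rangle=\infty$.
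\end{definition}

If $\alpha\in P$ and $D\ni\alpha$, the definitions give
\begin{equation}\label{eq:pairing}
v(\phi_Q(\alpha))=\deg Q\cdot\langle P,Q\rangle,\qquad v_D(\phi_Q)=\deg Q\cdot\min\{s(D),\langle P,Q\rangle\},
\end{equation}
and $m_P(s)=\min\{\deg Q:\langle P,Q\rangle\geq s\}$.

Let $n=\deg P$ and $d<n$. By \eqref{eq:pairing}, the numbers $\langle P,Q\rangle$ with $\deg Q=d$ lie in $\frac1{nd}\Z$. They are bounded above, because $\alpha^d$ does not lie in the closed subspace $K+K\alpha+\dots+K\alpha^{d-1}$ of $K(\alpha)$. So they have a maximum. It follows that $m_P$ is a non-decreasing, left continuous step function rising from $1$ to $n$. The function $o_P$ is also a non-decreasing, left continuous step function.

\subsection{Jumps of the Degree}
The next lemma belongs to the theory of MacLane and Okutsu, for which see \cite{GMN}. The first formula in (ii) is a form of Nart's discriminant formula \cite[\S1.2]{Nart}.

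\begin{lemma}\label{lem:jumps}
Let $P$ have degree $n$. Let $s_1<\dots<s_l$ be the jumps of $m_P$, and let $1=m_1<\dots<m_{l+1}=n$ be its values, so that $m_i=m_P(s_i)$.
\begin{enumerate}
\item We have $m_{i+1}=m_i\den(m_i^2s_i)$. In particular every $m_i$ divides $n$.
\item If $P$ is separable, then
\begin{gather}
v(\disc\phi_P)=\Sw_P+n\sum_{i=1}^l(m_{i+1}-m_i)s_i,\label{eq:disc}\\
\Sw_P=n\int_\R(m_P-o_P)\,ds.\label{eq:swan}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\alpha\in P$. For $i\leq l$, let $D_i\ni\alpha$ be the disc of mean depth $s_i$. Choose $\alpha_i\in D_i$ of degree $m_i$, with minimal polynomial $\phi_i$. A non-zero $h\in K[x]$ of degree less than $m_i$ has no root in $D_i$, so $v(h(\alpha))=v(h(\alpha_i))$. Hence
\[
\{v(h(\alpha)): h\neq0,\ \deg h<m_i\}=\tfrac1{m_i}\Z .
\]
This also holds for $i=l+1$. Therefore $m_i\mid m_{i+1}$, and $v(\phi_i(\alpha))=m_is_i$ lies in $\frac1{m_{i+1}}\Z$. The order of $m_is_i$ modulo $\frac1{m_i}\Z$ is $e_i=\den(m_i^2s_i)$, so $e_im_i\mid m_{i+1}$.

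Choose $h$ of degree less than $m_i$ with $v(h(\alpha))=e_im_is_i$. Since $K(\alpha)$ has residue field $k$, we can multiply $h$ by a unit of $\OO_K$ so that $v(\phi_i(\alpha)^{e_i}-h(\alpha))>e_im_is_i$. On the other hand, applying \eqref{eq:pairing} to each irreducible factor shows that $v(\psi(\alpha))\leq s_i\deg\psi$ for every monic $\psi$ of degree less than $m_{i+1}$. As $\phi_i^{e_i}-h$ is monic of degree $e_im_i$, we get $e_im_i\geq m_{i+1}$.

(ii) The products $\psi=\prod_i\phi_i^{j_i}$ with $0\leq j_i<e_i$ are monic, of degrees $0,\dots,n-1$. By (i), the numbers $w_\psi=v(\psi(\alpha))=\sum_ij_im_is_i$ represent each class of $\frac1n\Z/\Z$ once. So the elements $\pi_K^{-\lfloor w_\psi\rfloor}\psi(\alpha)$ form an integral basis of $K(\alpha)$. Consequently
\[
v(\disc\phi_P)=v(\disc K(\alpha)/K)+2\sum_\psi\lfloor w_\psi\rfloor=\Sw_P+2\sum_\psi w_\psi .
\]
Since $2\sum_\psi w_\psi=n\sum_i(e_i-1)m_is_i$, this is \eqref{eq:disc}.

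Now take $s_0\ll0\ll s$, and let $t$ be the depth of the disc about $\alpha$ of mean depth $s$. By definition $ns=t+v(\phi_P'(\alpha))$. Using \eqref{eq:dt} for the first equality below and summation by parts for the second, we obtain
\[
v(\phi'_P(\alpha))=ns-s_0-\int_{s_0}^so_P,\qquad \sum_i(m_{i+1}-m_i)s_i=ns-s_0-\int_{s_0}^sm_P .
\]
As $v(\disc\phi_P)=n\,v(\phi_P'(\alpha))$, substituting these into \eqref{eq:disc} gives \eqref{eq:swan}.
\end{proof}

The use of a higher derivative in the following proof is due to Ax \cite{Ax}.

\begin{lemma}\label{lem:ppower}
Let $P$ be a closed point and $s\in\R$. Then
\begin{enumerate}
\item $m_P(s)=p^j\,o_P(s)$ for some integer $j\geq0$;
\item $\ord_p o_P(s+)\leq\ord_p m_P(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in P$, and let $D=D(\alpha,t)$ have mean depth $s$.

(i) Let $K_D/K$ be the separable extension cut out by the stabiliser of $D$. It has degree $o(D)$. It is contained in $K(z)$ for every $z\in D$, since an automorphism fixing $z$ stabilises $D$. So $m(D)=o(D)d$, where $d$ is the least degree over $K_D$ of an element $z\in D$. All roots of the minimal polynomial of such a $z$ over $K_D$ lie in $D$, so this polynomial is $\sum_ju_j(x-z)^{d-j}$ with $u_0=1$ and $v(u_j)\geq jt$. Let $q$ be the largest power of $p$ dividing $d$. The Hasse derivative of order $d-q$ is
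\[
\sum_{j=0}^q\binom{d-j}{d-q}u_j(x-z)^{q-j}\in K_D[x].
\]
Its leading coefficient $\binom dq$ is a unit. Thus it has degree $q$ and its roots lie in $D$. By minimality $d=q$.

(ii) If $t\notin\Q$ then $o_P$ does not jump at $s$, and we use (i). Otherwise the maximal open subdiscs of $D$ are parametrised by $\mathbb A^1(k)$. As $\GK$ acts trivially on $k$, the stabiliser of $D$ permutes them through a finite group of affine maps. In this group the stabiliser of a point embeds in $k^\times$, so has order prime to $p$. Hence the sizes of the $\GK$-orbits of these subdiscs all have the same $p$-part. The subdisc containing $\alpha$ has $o_P(s+)$ conjugates. For a subdisc containing an element of degree $m(D)$, the number of conjugates divides $m(D)$.
\end{proof}

\section{Background - Models}\label{sec:models}

An \emph{SNC model} is a regular, proper, flat model over $\OO_K$ whose reduced special fibre has smooth components and only ordinary double points. (In \cite{FN} a component may cross itself. The minimal models in the two senses differ by blowing up such crossings, so their dual graphs determine each other.)

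We use the following facts from \cite[\S\S9.2--9.3]{Liu}. A curve of positive genus has a unique minimal SNC model. It is obtained from any SNC model by repeatedly contracting rational components of self-intersection $-1$ which meet the rest of the fibre in one point, or in two points on different components. Self-intersections are determined by the dual graph and the multiplicities. So the labelled dual graph of any SNC model determines the reduction type.

\subsection{Chains of Rational Curves}
Fractions $\frac ab$ and $\frac{a'}{b'}$ in lowest terms are \emph{neighbours} if $|ab'-a'b|=1$. Any two distinct rationals are joined by a unique shortest monotone sequence of neighbours. It is obtained from any other such sequence by repeatedly deleting a term which is the mediant of the two adjacent terms. This is the minimal resolution of a plane cone; see \cite[\S2.6]{Ful}.

\begin{definition}\label{def:chain}
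Let $w=\frac{a_0}{b_0},\dots,\frac{a_{l+1}}{b_{l+1}}=w'$ be the shortest monotone sequence of neighbours from $w$ to $w'$. A \emph{chain of type $(\mu;w,w')$} is a chain of rational curves of multiplicities $\mu b_1,\dots,\mu b_l$, joining a component of multiplicity $\mu b_0$ to one of multiplicity $\mu b_{l+1}$. If $l=0$, it is an intersection point of these two components.

If $w'=+\infty$ (resp.\ $-\infty$), we use instead the sequence from $w$ to $\lceil w\rceil$ (resp.\ $\lfloor w\rfloor$). The chain then has multiplicities $\mu b_1,\dots,\mu b_{l+1}$, is attached only at its first end, and is called a \emph{tail}. It is empty if $w\in\Z$.
\end{definition}

To distinguish reduction types without finding the minimal model, we use two invariants.

\begin{definition}\label{def:essential}
A component of multiplicity $N$ in an SNC model is \emph{essential} if there are at least three points at which it meets components of multiplicity not divisible by $N$. We metrise the dual graph by giving length $1/(NN')$ to an edge between components of multiplicities $N$ and $N'$.
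\end{definition}

\begin{lemma}\label{lem:invariants}
The number of essential components, their multiplicities, and the distances between them depend only on the reduction type.
\end{lemma}

\begin{proof}
It suffices to consider one blow-up. The new component meets the others in at most two points, so is not essential. Blowing up a point which lies only on a component of multiplicity $N$ gives that component a new neighbour of multiplicity $N$. Blowing up a crossing replaces a neighbour of multiplicity $N'$ by one of multiplicity $N+N'$. Neither operation affects which components are essential. Distances are preserved since $\frac1{NN'}=\frac1{N(N+N')}+\frac1{(N+N')N'}$.
\end{proof}

A chain of type $(\mu;w,w')$ with $w'$ finite has length $|w'-w|/\mu^2$. Also, let $\Gamma$ be the component at which a chain starts, of multiplicity $N=\mu b_0$. Since $b_0$ and $b_1$ are coprime, the chain gives $\Gamma$ a neighbour of multiplicity not divisible by $N$ exactly when $\mu\neq N$.

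\subsection{Models of the Projective Line}\label{subsec:line}
We need the standard dictionary between blow-ups and discs; compare \cite[Chapter~6]{FJ} and \cite{OW,KW}. Fix an integer $N$. In this subsection all closed points $P,Q$ lie in $D(0,-N)$, which is a $\GK$-stable disc of mean depth $-N$.

Let $\Y_0=\PP^1_{\OO_K}$, with coordinate $\pi_K^Nx$ and special fibre $E_0$. Let $\Y$ be obtained from $\Y_0$ by successive blow-ups of closed points away from the section at infinity, and write $\Y_k=\sum e_EE$. Its dual graph $\Delta$ is a tree, metrised as in Definition \ref{def:essential}. We draw $\Delta$ with $E_0$ at the top, and write $\xi\wedge\eta$ for the lowest common point of the paths from $E_0$ to $\xi$ and $\eta$. Let $s(\xi)$ be $-N$ plus the distance from $E_0$ to $\xi$.

The closure $\overline P$ of $P$ meets $\Y_k$ in a single point. So the weights
\[
\omega_P(E)=e_E(\overline P\cdot E)/\deg P,
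\]
which sum to $1$, are supported on one component or on two adjacent ones. Let $\rho(P)\in\Delta$ be their barycentre. Call a closed point of $\Y_k$ \emph{free} if it lies on only one component and not on the section at infinity. Through every free point of $E$ there passes some $\overline Q$ with $(\overline Q\cdot E)=1$, that is, with $\deg Q=e_E$.

\begin{lemma}\label{lem:line}
\leavevmode
\begin{enumerate}
\item $\ord_E\phi_P=e_E\deg P\cdot s(E\wedge\rho(P))$.
\item If $Q\neq P$ and $\overline Q$ passes through a free point of $E$, then
\[
\langle P,Q\rangle=s(E\wedge\rho(P))+\frac{(\overline P\cdot\overline Q)}{\deg P\deg Q}.
\]
In particular, $\overline P$ passes through the same point if and only if $\langle P,Q\rangle>s(E)$.
\item Let $E,F$ be adjacent, with $F$ below $E$, and let $\mu=\gcd(e_E,e_F)$. Then $\mu^2s(E)$ and $\mu^2s(F)$ are neighbours, with denominators $e_E/\mu$ and $e_F/\mu$. If $\overline Q$ passes through a free point of a component at or below $F$, then $m_Q(s)=\mu$ for $s(E)<s\leq s(F)$.
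\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $h(E)=\ord_E\phi_P/(e_E\deg P)$, so that $h(E_0)=-N$. Each component $G$ has intersection number $0$ with both $\operatorname{div}\phi_P$ and $\Y_k$. For $G\neq E_0$ this gives
\[
\omega_P(G)+\sum_{G'\text{ adjacent to }G}e_Ge_{G'}\bigl(h(G')-h(G)\bigr)=0 .
\]
Let $F$ be immediately below $E$, and sum over all $G$ at or below $F$. We find that $h(F)-h(E)=\frac1{e_Ee_F}\sum_G\omega_P(G)$. The function $E\mapsto s(E\wedge\rho(P))$ has the same increments and the same value at $E_0$.

(ii) By \eqref{eq:pairing}, the intersection number of $\operatorname{div}\phi_P$ with $\overline Q$ is $\deg P\deg Q\cdot\langle P,Q\rangle$. Now expand $\operatorname{div}\phi_P$ using (i).

(iii) We claim that $\mu$ divides the multiplicity of every component at or below $F$, and equals one of them. This follows by induction on the number of blow-ups. Indeed, blowing up a free point of $G$ creates a leaf of multiplicity $e_G$. Blowing up $G\cap G'$ inserts a component of multiplicity $e_G+e_{G'}$, and both new edges have the same greatest common divisor as the old one.

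Choose $P_0$ of degree $\mu$ whose closure passes through a free point of a component at or below $F$. By (i) applied to $P_0$, both $a=\mu e_Es(E)$ and $a'=\mu e_Fs(F)$ are integers. With $b=e_E/\mu$ and $b'=e_F/\mu$ we have $\mu^2s(E)=a/b$, $\mu^2s(F)=a'/b'$ and $a'b-ab'=e_Ee_F(s(F)-s(E))=1$.

Let $s(E)<s\leq s(F)$. By (ii), $\langle P_0,Q\rangle\geq s$. Conversely, if $\langle P,Q\rangle\geq s$, then (ii) shows that $\overline P$ meets a component at or below $F$. Every component met by $\overline P$ then has multiplicity divisible by $\mu$, so $\mu\mid\deg P$. Hence $m_Q(s)=\mu$.
\end{proof}

\section{The Special Fibre in Terms of Degrees}\label{sec:fibre}

The theorem of this section is a version of Muselli's description \cite{Mus}, with mean depth as the coordinate.

\subsection{The Tree}\label{subsec:tree}
For a closed point $P$, let $\ell_P$ be the set of $\GK$-orbits of discs meeting $P$. It is a line parametrised by $s$, and we draw it with $s$ increasing downwards. The lines $\ell_P$ and $\ell_Q$ coincide exactly for $s\leq\langle P,Q\rangle$. Let $T$ be the union of the lines $\ell_X$ over the orbits $X\subseteq\Rcal$. This tree carries the functions $s$, $m$ and $\nu$, where $\nu(D)=v_D(f)$. By \eqref{eq:pairing}, on any line $\ell_P$ we have
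\begin{equation}\label{eq:nu}
\nu=v(c_f)+\sum_{X\subseteq\Rcal}|X|\min\{s,\langle P,X\rangle\}.
\end{equation}

A \emph{vertex} of $T$ is a branch point, or a point of some $\ell_X$ at which $m_X$ jumps. There is at least one, as $|\Rcal|>1$. The vertices cut $T$ into open \emph{edges}, on each of which $m$ is constant. Unbounded edges are called \emph{rays}.

Suppose that every edge going down from a vertex $\xi$ has degree greater than $m(\xi)$. Then we attach a new downward ray at $\xi$, parametrised by $s>s(\xi)$, on which $m=m(\xi)$ and $\nu=\nu(\xi)$. Doing this at all such vertices gives a tree $T^+$.

On an edge $\varepsilon$ of $T^+$ of degree $m$, define
\[
z=m^2s,\qquad \kappa=\frac1m\sum_{X:\ \varepsilon\subseteq\ell_X}|X|,\qquad c=m\nu-\kappa z .
\]
Then $\kappa\in\Z$ by Lemma \ref{lem:jumps}, and $c$ is constant by \eqref{eq:nu}. We shall see that $c\in\Z$. Call $\varepsilon$ \emph{split} if $\kappa$ and $c$ are both even. For a vertex $\xi$, put $e_\xi=m(\xi)\den(m(\xi)^2s(\xi))$, and let $n_\xi$ be the number of non-split edges at $\xi$.

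\subsection{Structure of an SNC Model}

\begin{thm}[Special fibre]\label{thm:fibre}
The curve $C$ has an SNC model with the following special fibre. Each vertex $\xi$ of $T^+$ contributes central components according to the first table, in which $e_\xi\nu(\xi)$ is an integer.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Condition & Components & Multiplicity & Genus\\ \hline
$e_\xi\nu(\xi)$ odd & $\Gamma_\xi$ & $2e_\xi$ & $0$\\ \hline
$e_\xi\nu(\xi)$ even, $n_\xi>0$ & $\Gamma_\xi$ & $e_\xi$ & $n_\xi/2-1$\\ \hline
$e_\xi\nu(\xi)$ even, $n_\xi=0$ & $\Gamma_\xi^+,\ \Gamma_\xi^-$ & $e_\xi$ & $0$\\ \hline
\end{tabular}
\end{center}
Each edge contributes chains of type $(\mu;w_0,w_1)$ according to the second table. Here $w_0,w_1$ are the values of $w$ at the ends of the edge, with $w_1=\pm\infty$ for a ray.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Condition & Number of chains & $\mu$ & $w$\\ \hline
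$\kappa$ odd & $1$ & $m$ & $(z+c)/2$\\ \hline
$\kappa$ even, $c$ odd & $1$ & $2m$ & $2z$\\ \hline
$\kappa$ even, $c$ even & $2$ & $m$ & $z$\\ \hline
\end{tabular}
\end{center}
The chains are attached to the central components of the endpoints of the edge. For a split edge, one chain is attached to the components $\Gamma_\xi^+$ and the other to the components $\Gamma_\xi^-$, where $\Gamma_\xi^\pm=\Gamma_\xi$ if $\xi$ contributes a single component.
\end{thm}

\begin{proof}
\emph{Step 1: auxiliary points.} For each vertex $\xi$ at which a ray was attached, choose a closed point $P_\xi$ of degree $m(\xi)$ with $\xi\in\ell_{P_\xi}$. Below $\xi$, the line $\ell_{P_\xi}$ has constant degree $m(\xi)$, so it leaves $T$ at $\xi$. Let $S$ consist of the points $P_\xi$ and the orbits in $\Rcal$. Then $T^+=\bigcup_{P\in S}\ell_P$, compatibly with $s$, $m$ and $\nu$. From any point of $T^+$ we can descend for ever without changing the degree. Hence
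\begin{equation}\label{eq:saturated}
\text{every $\eta\in T^+$ lies on $\ell_Q$ for some $Q\in S$ with $\deg Q=m(\eta)$.}
\end{equation}

\emph{Step 2: a model of $\PP^1$.} Choose $N$ so large that $S$ lies in $D(0,-N)$ and $-N<s(\xi)$ for all vertices $\xi$. If $\deg f$ is odd, arrange also that $\ord_{E_0}f=v(c_f)-N\deg f$ is even. Call a prime divisor \emph{odd} or \emph{even} according to the parity of the order of $f$ along it.

Starting from $\Y_0$, we blow up in three rounds. First, by embedded resolution \cite[\S9.2]{Liu}, we blow up points on the curves $\overline P$, $P\in S$, until these curves meet the special fibre transversally at distinct free points. Next, we keep blowing up the point on each $\overline P$ until $\rho(P)$ is a leaf and $s(\rho(P))>s(\xi)$ for all vertices $\xi$; each such blow-up increases $s(\rho(P))$ by $(\deg P)^{-2}$. Finally, we blow up each point where two odd divisors meet. The new components in this last round are even, so in the resulting model $\Y$ the odd divisors are regular and disjoint. Every centre was a crossing of two components or a free point on some $\overline P$ with $P\in S$.

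We claim that, at every stage, each leaf $E\neq E_0$ of $\Delta$ is met transversally at a free point by some $\overline Q$ with $Q\in S$. Blowing up a crossing does not affect this. Suppose we blow up a free point of $E$ lying on $\overline P$, with $P\in S$. Some closed point of degree $e_E$ specialises to it, so $m_P(s(E)+)\leq e_E$ by Lemma \ref{lem:line}(ii). By \eqref{eq:saturated} there is $Q\in S$ with $\deg Q\leq e_E$ and $\langle P,Q\rangle>s(E)$. Then $\overline Q$ passes through the centre and $(\overline Q\cdot E)=1$. Its strict transform meets the new leaf transversally at a free point. This proves the claim.

So, for the final model, $\Delta$ is the union of the paths from $E_0$ to the points $\rho(P)$, $P\in S$. By Lemma \ref{lem:line}(ii), $s(\rho(P)\wedge\rho(Q))=\langle P,Q\rangle$ for $P\neq Q$ in $S$. Thus $\Delta$ is identified, compatibly with $s$, with the tree obtained from $T^+$ by truncating each ray. By Lemma \ref{lem:line}(i) and \eqref{eq:nu}, $\ord_Ef=e_E\nu(E)$.

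By Lemma \ref{lem:line}(iii), the degree can jump only at components. Hence every vertex $\xi$ is a component, and that lemma applied just above $\xi$ shows that its multiplicity is $e_\xi$. It also shows that the components on the closure of an edge of degree $m$ form a sequence of neighbours in the coordinate $z$. The component at $z=a/b$ has multiplicity $mb$, and $f$ has order
\[
mb\,\nu=\kappa a+cb
\]
along it. Consecutive denominators are coprime, so $c\in\Z$. Note also that odd horizontal divisors meet only the last components of rays, and that the last component of a ray meets one exactly when $\kappa$ is odd.

\emph{Step 3: the double cover.} Let $\X$ be the normalisation of $\Y$ in $K(C)$. Locally it is given by $y^2=u$, where $u$ is a unit or a local equation of the unique odd divisor through the point. As $p\neq2$, it follows that $\X$ is an SNC model.

Above an odd component $E$ lies one rational curve of multiplicity $2e_E$. Above an even component lies a smooth double cover of multiplicity $e_E$, branched where $E$ meets odd divisors. This cover is two disjoint rational curves if there are no branch points. Otherwise it is connected, and its genus is given by the Riemann--Hurwitz formula.

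On the closure of a split edge all components are even, and we obtain two copies of the chain in $\Y$. Since $T^+$ is a tree, the labels $\pm$ can be chosen consistently.

On a non-split edge, consecutive vectors $(a,b)$ form a basis of $\Z^2$, so two consecutive components cannot both be even. Thus odd and even components alternate. Consequently an even vertex $\xi$ has $n_\xi$ branch points, which gives the first table. Every other even component on the edge has two branch points, so we obtain a single chain of rational curves. The component of this chain above $z=a/b$ has multiplicity $\mu\den(w)$. Indeed, in lowest terms,
\[
w=\frac{a+cb}{2b}\ \text{ or }\ \frac{(a+cb)/2}{b}\quad(\kappa\text{ odd}),\qquad
w=\frac{2a}{b}\ \text{ or }\ \frac{a}{b/2}\quad(\kappa\text{ even}),
\]
according as the component of $\Y$ is odd or even. These expressions also show that consecutive values of $w$ are neighbours.

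The last component of a ray has $b=1$, and it is even if $\kappa$ is odd. So in all cases it has $w\in\Z$. A mediant in a sequence of neighbours corresponds to a curve of self-intersection $-1$, and contracting these curves gives the shortest sequences. On a ray, the terms after the first integer are then consecutive integers. The corresponding curves can be contracted one at a time, starting from the free end. What remains is the fibre in the statement.
\end{proof}

\begin{cor}\label{cor:determined}
The reduction type of $C$ is determined by the numbers $v(r-r')$ and $v(c_f)$, the partition of $\Rcal$ into orbits $X$, and the functions $m_X$.
\end{cor}

\begin{proof}
For $X\neq X'$, the number $\langle X,X'\rangle$ is the average of $v(r-r')$ over $X\times X'$, by \eqref{eq:pairing}. So the listed data determine $T^+$ together with $s$, $m$ and $\nu$.
\end{proof}

\begin{lemma}\label{lem:essential}
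Suppose a vertex $\xi$ lies on $\ell_X$ for exactly one orbit $X\subseteq\Rcal$, and that $|X|/m(\xi)$ is odd. Then $\xi$ contributes exactly one component, and this component is essential.
\end{lemma}

\begin{proof}
Put $m=m(\xi)$ and $e=e_\xi$. By Lemma \ref{lem:jumps}, $m_X$ jumps from $m$ to $e$ at $\xi$, and $e/m$ is odd and at least $3$. There are three edges at $\xi$. The two on $\ell_X$ have $\kappa$ odd, so $n_\xi>0$, and they give chains with $\mu=m$ and $\mu=e$. The third is an attached ray, with $\kappa=0$ and $c=m\nu(\xi)\equiv e\nu(\xi)\pmod 2$.

If $c$ is odd, then $\Gamma_\xi$ has multiplicity $2e$, and its chains have $\mu=m,e,2m$. If $c$ is even, then $\Gamma_\xi$ has multiplicity $e$, and its chains have $\mu=m,e,m,m$. In each case three chains have $\mu$ different from the multiplicity of $\Gamma_\xi$.
\end{proof}

\section{Calculating Degrees}\label{sec:degrees}

Fix an orbit $X\subseteq\Rcal$, and put $n=|X|$ and $a=\ord_pn$. The function $o=o_X$ can be read from the cluster picture, since $o(D)=n/|X\cap D|$ for a disc meeting $X$. If $a=0$, then $m_X=o$ by Lemmas \ref{lem:jumps}(i) and \ref{lem:ppower}(i). From now on assume $a\geq1$.

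Let $o^*$ be the prime-to-$p$ part of $o$. Since $o(s)\mid o(s')$ for $s\leq s'$, the function $o^*$ is non-decreasing, and there are unique $y_1\leq\dots\leq y_a$ with $o(s)=o^*(s)\,p^{\#\{j\,:\,y_j<s\}}$.

\begin{definition}\label{def:admissible}
A function $m$ on $\R$ is \emph{admissible} if
\begin{enumerate}
\item $m(s)=o^*(s)\,p^{\#\{j\,:\,x_j<s\}}$ for some $x_1\leq\dots\leq x_a$ with $x_j<y_j$ for all $j$;
\item at every jump $s$ of $m$, we have $s\in\Q$ and $m(s+)=m(s)\den(m(s)^2s)$;
\item $n\int_\R(m-o)\,ds=\Sw_X$.
\end{enumerate}
\end{definition}

This notion depends only on $o$ and $\Sw_X$. The function $m_X$ is admissible by Lemmas \ref{lem:jumps} and \ref{lem:ppower}. In particular, the strict inequality $x_j<y_j$ holds because $p^j$ divides $o(y_j+)$, and hence divides $m_X(y_j)$.

Given (i), condition (iii) can be rewritten as
\begin{equation}\label{eq:sum}
I_1+\dots+I_a=\Sw_X,\qquad\text{where }\ I_j=n(p-1)p^{j-1}\int_{x_j}^{y_j}o^*\,ds>0 .
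\end{equation}
The key point is that the possible values of each $I_j$ are well separated.

\begin{lemma}\label{lem:gap}
Let $m$ and $m'$ be admissible, with associated numbers $x_i,I_i$ and $x_i',I_i'$. Suppose that $x_i=x_i'$ for $i<j$ and that $x_j<x_j'$. Then $I_j-I_j'\geq p-1$.
\end{lemma}

\begin{proof}
The two functions agree for $s\leq x_j$. Let $M$ be their common value at $x_j$. The function $m$ jumps at $x_j$ to a multiple of $p^j$, whereas $m'(x_j+)=p^{j-1}o^*(x_j+)$. By (ii), the value after a jump at $x_j$ is determined by $M$ and $x_j$. So $m'$ does not jump at $x_j$, and
\[
M=p^{j-1}o^*(x_j+).
\]
Let $x'$ be the first jump of $m'$ after $x_j$. Then $x'\leq x_j'$ and $m'(x')=M$.

All values of $m$ and $m'$ divide $n$. By (ii), both $M\den(M^2x_j)$ and $M\den(M^2x')$ therefore divide $n$. It follows that $nMx_j$ and $nMx'$ are integers, so $x'-x_j\geq1/(nM)$. As $o^*$ is non-decreasing,
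\[
I_j-I_j'=n(p-1)p^{j-1}\int_{x_j}^{x_j'}o^*\,ds\geq n(p-1)M(x'-x_j)\geq p-1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:count}
There are at most $\binom{h+a-1}{a-1}$ admissible functions, where $h=\left\lfloor\frac{\Sw_X-1}{p-1}\right\rfloor$. If $X$ is mild, then $m_X$ is the only one.
\end{prop}

\begin{proof}
To an admissible function attach the integers $h_j=\lfloor I_j/(p-1)\rfloor\geq0$, for $1\leq j\leq a-1$. Take two distinct admissible functions, and let $j$ be the first index with $x_j\neq x_j'$. By \eqref{eq:sum} we have $j<a$, and by Lemma \ref{lem:gap} we have $h_j\neq h_j'$. So the tuple $(h_1,\dots,h_{a-1})$ determines the function.

Since $I_a>0$, we have $(p-1)\sum_jh_j<\Sw_X$, that is, $\sum_jh_j\leq h$. The number of such tuples is $\binom{h+a-1}{a-1}$. It equals $1$ if $a=1$ or $h=0$, and $h=0$ exactly when $\Sw_X<p$.
\end{proof}

\begin{remark}
The admissible functions can be listed by a finite search, because $x_j\in\frac1{n^2}\Z$ and $y_j-\Sw_X/n\leq x_j<y_j$.
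\end{remark}

\section{Curves with the Same Cluster Data}\label{sec:same}

\subsection{Two Generators of a Wild Extension}
In this subsection $L/K$ is a separable extension whose degree $q\geq p^2$ is a power of $p$ and whose Swan conductor is at least $p$. Let $\pi$ be a uniformiser of $L$, and put $v_L=qv$.

\begin{lemma}\label{lem:break}
If $\pi_1\neq\pi_2$ are conjugates of $\pi$, then $v_L(\pi_2/\pi_1-1)\geq p/(q-p)$.
\end{lemma}

\begin{proof}
Let $F=\sum_{j=0}^qa_jx^j$ be the Eisenstein polynomial of $\pi$, and put $u_j=a_j\pi_1^{j-q}$. The Swan conductor is
\[
v_L\bigl(\pi_1^{1-q}F'(\pi_1)\bigr)=\min_{1\leq j\leq q}v_L(ju_j),
\]
since a non-zero term $ju_j$ has valuation congruent to $j$ modulo $q$. For $1\leq j<p$ we deduce that $v_L(u_j)\geq p$, and hence that $v_L(u_j)\geq q+j$. For $p\leq j<q$ we have $v_L(u_j)\geq j$. Thus $v_L(u_p)\geq p$, while $v_L(u_j)\geq p+1$ for all other $j$ with $1\leq j<q$. Also $v_L(p)\geq q\geq p+1$.

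Write $\pi_2=\pi_1(1+z)$ and $i=v_L(z)\geq0$. Dividing $F(\pi_2)-F(\pi_1)=0$ by $\pi_1^q$ gives
\[
(1+z)^q-1+\sum_{j=1}^{q-1}u_j\bigl((1+z)^j-1\bigr)=0 .
\]
By the estimates above, $v_L(z^q+u_pz^p)\geq p+1+i$. So $qi\geq\min\{p+pi,\ p+1+i\}$, and therefore
\[
i\geq\min\left\{\frac p{q-p},\ \frac{p+1}{q-1}\right\}=\frac p{q-p}.
\]
The last equality holds because $(p+1)(q-p)-p(q-1)=q-p^2\geq0$.
\end{proof}

\begin{prop}\label{prop:generators}
There are generators $\alpha_0,\beta_0$ of $L/K$, of positive valuation, such that
\[
v(\sigma\alpha_0-\tau\alpha_0)=v(\sigma\beta_0-\tau\beta_0)\quad\text{for all $K$-embeddings }\sigma,\tau:L\to\Kbar,
\]
and such that $t\mapsto m(D(\alpha_0,t))$ has one jump while $t\mapsto m(D(\beta_0,t))$ has at least two.
\end{prop}

\begin{proof}
Put $d=q/p$, and let
\[
\alpha_0=\pi^{d+1},\qquad\beta_0=\pi^{d+1}+u\pi^d,
\]
with $u\in\OO_K^\times$ to be chosen. For $\sigma\neq\tau$, write $\sigma\pi=\tau\pi\,(1+z)$ and $i=v_L(z)$. Lemma \ref{lem:break} says that $(d-1)i\geq1$. Since $p\nmid d+1$ and $d$ is a power of $p$,
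\[
v_L(\sigma\alpha_0-\tau\alpha_0)=d+1+i,\qquad v_L(\sigma\pi^d-\tau\pi^d)\geq d+\min\{di,\ q+i\}\geq d+1+i .
\]
So the required equality for the pair $\sigma,\tau$ excludes at most one residue class for $u$. As $k$ is infinite, some $u$ works for all pairs. Both elements then have $q$ distinct conjugates, so they generate $L$.

For $t\leq v(\alpha_0)$, the disc $D(\alpha_0,t)$ contains $0$. For larger $t$, all its elements have valuation $(d+1)/q$, hence degree at least $q$. So there is exactly one jump. In the same way, the first jump for $\beta_0$ is at $s=t=v(\beta_0)=1/p$. By Lemma \ref{lem:jumps}(i) the degree after this jump is $p<q$, so there is a further jump.
\end{proof}

\subsection{Orbits That Are Not Mild}

\begin{prop}\label{prop:counter}
Let $\Omega$ be a finite $\GK$-set with an orbit $X$ which is not mild. Then there are two hyperelliptic curves over $K$ with $\Rcal\cong\Omega$ which have the same cluster data and different reduction types.
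\end{prop}

\begin{proof}
Let $L=K_X$, and write $|X|=qn'$ with $q$ a power of $p$ and $p\nmid n'$. The maximal tame subextension of $L/K$ is the Galois extension $K'=K(\theta)$ with $\theta^{n'}=\pi_K$. By transitivity of the different, $L/K'$ has Swan conductor $\Sw_X\geq p$. Let $\alpha_0,\beta_0$ be given by Proposition \ref{prop:generators} for $L/K'$, and put
\[
\alpha=\theta+\pi_K\alpha_0,\qquad\beta=\theta+\pi_K\beta_0 .
\]
Then $v(\sigma\alpha-\tau\alpha)=v(\sigma\beta-\tau\beta)$ for all $K$-embeddings $\sigma,\tau$ of $L$. Indeed, if $\sigma\theta\neq\tau\theta$, both sides equal $1/n'<1$. Otherwise we may compose with an element of $\GK$ so that $\sigma$ and $\tau$ fix $K'$, and use Proposition \ref{prop:generators}. In particular $\alpha$ and $\beta$ generate $L/K$.

For every other orbit $Y\subseteq\Omega$, choose a generator of $K_Y$ which is a unit, in such a way that different orbits get different residues in $k$. For example, add a uniformiser of $K_Y$ to a suitable unit of $\OO_K$. Let $f_0$ be the product of the minimal polynomials of these generators. Let $f_\alpha$ and $f_\beta$ be the products of $f_0$ with the minimal polynomials of $\alpha$ and $\beta$. Roots in different orbits differ by units, so $y^2=f_\alpha(x)$ and $y^2=f_\beta(x)$ have the same cluster data, with $\Rcal\cong\Omega$.

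We count their essential components, which are necessarily central. For $t\geq1$, an automorphism stabilising $D(\alpha,t)$ fixes $\theta$. So every element of this disc generates a field containing $K'$. Hence $m(D(\alpha,t))$ is $n'$ times the degree of $D(\alpha_0,t-1)$ over $K'$. The same holds for $\beta$.

Let $\xi_0$ be the orbit of $D(\theta,1)$. For $t$ slightly larger than $1$, the discs $D(\alpha,t)$ and $D(\beta,t)$ both equal $D(\theta,t)$ and have degree $n'$. So $\xi_0$ is not a vertex. The vertices not below $\xi_0$ are the same for the two curves, and so are the invariants $m,\kappa,c$ of the edges at these vertices. They therefore contribute equally many essential components.

At a vertex $\xi$ below $\xi_0$, the number $|X|/m(\xi)$ is a power of $p$. By Lemma \ref{lem:essential}, each such vertex contributes exactly one essential component. There is one such vertex for $f_\alpha$, and there are at least two for $f_\beta$. By Lemma \ref{lem:invariants}, the reduction types differ.
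\end{proof}

\subsection{Many Reduction Types}\label{subsec:many}
In this subsection $K$ has characteristic $p$, $n=p^a$ with $a\geq2$, and $W$ is a positive integer prime to $p$. For $1\leq j\leq a$ and $q=p^j$, let $\pi_j$ be a root of positive valuation of
\[
x^{q}+x^{q+W}=\pi_K .
\]
There are $q$ such roots, all of valuation $1/q$, so they are the conjugates of $\pi_j$. Differentiating shows that $K(\pi_j)/K$ is separable with Swan conductor $W$. If $\pi_j(1+z)$ is another conjugate, then $z^q+\pi_j^W((1+z)^{q+W}-1)=0$. This forces
\begin{equation}\label{eq:iota}
v(z)=\iota_j:=\frac{W}{q(q-1)}>\frac W{n^2}.
\end{equation}

\begin{lemma}\label{lem:many}
Let $b_1,\dots,b_a$ be positive rationals with $\den(b_j)=p^j$, $b_{j+1}\geq2b_j$ and $b_a\leq W/n^2$. Put $b_0=0$, and define
\[
\alpha_j=\sum_{i=1}^j\pi_j^{\,p^jb_i},\qquad x_j=\frac{(p^j-1)b_j-(p^{j-1}-1)b_{j-1}}{p^j-p^{j-1}} .
\]
Then $\alpha_j$ generates $K(\pi_j)$, and the difference of any two distinct conjugates of $\alpha_j$ has valuation $b_j+\iota_j$. The degree function of the orbit of $\alpha_j$ jumps from $p^{i-1}$ to $p^i$ at $s=x_i$, for $1\leq i\leq j$.
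\end{lemma}

\begin{proof}
Replacing $\pi_j$ by $\pi_j(1+z)$ changes the $i$th term of $\alpha_j$ by an element of valuation $b_i+p^{j-i}\iota_j$. By \eqref{eq:iota} we have $\iota_j>b_j$, so this valuation is smallest for $i=j$ and for no other $i$. This proves the first assertion. The discriminant of $\alpha_j$ thus has valuation $p^j(p^j-1)b_j+W$, and \eqref{eq:disc} gives
\begin{equation}\label{eq:many}
\sum_i(m_{i+1}-m_i)s_i=(p^j-1)b_j=\sum_{i=1}^j(p^i-p^{i-1})x_i .
\end{equation}

For $j=1$ there is a single jump, and \eqref{eq:many} places it at $x_1$. Suppose the lemma holds for some $j<a$. From $\pi_K=\pi_j^{p^j}(1+\pi_j^W)$ we get $v(\pi_K^{1/p^j}/\pi_j-1)=W/p^{2j}\geq W/n^2$. Hence
\[
v\Bigl(\alpha_j-\sum_{i=1}^j\pi_K^{b_i}\Bigr)>\frac W{n^2},
\]
and likewise for $j+1$. So $v(\alpha_{j+1}-\alpha_j)=b_{j+1}$.

The disc $D(\alpha_{j+1},b_{j+1})$ contains $\alpha_j$ and all conjugates of $\alpha_{j+1}$, so its mean depth is $b_{j+1}$. The degree functions of $\alpha_j$ and $\alpha_{j+1}$ therefore agree for $s\leq b_{j+1}$. As $x_j<2b_j\leq b_{j+1}$, the function for $\alpha_{j+1}$ has the stated jumps at $x_1,\dots,x_j$. Exactly one further jump remains, and \eqref{eq:many} places it at $x_{j+1}$.
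\end{proof}

\section{Main Theorems}\label{sec:main}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:count}]
(i) The cluster data determine $o_X$ and $\Sw_X$ for every orbit $X$. If $a_X=0$ then $m_X=o_X$. If $a_X\geq1$, Proposition \ref{prop:count} leaves at most $\binom{h_X+a_X-1}{a_X-1}$ possibilities for $m_X$, and this number is $1$ when $a_X=1$. Now apply Corollary \ref{cor:determined}.

(ii) We use the notation of Section \ref{subsec:many}. For large $W$, fix $b_a\in[W/(2n^2),W/n^2]$ with denominator $n$. For each $j<a$, let $b_j$ range over the rationals of denominator $p^j$ in $[4^{j-a}b_a,\ 2\cdot4^{j-a}b_a]$. This gives at least $\gamma W^{a-1}$ tuples, for some $\gamma=\gamma(p,a)>0$, and all of them satisfy the hypotheses of Lemma \ref{lem:many}. For each tuple let $f$ be the minimal polynomial of $\alpha_a$. By that lemma, all the curves $y^2=f(x)$ have the same cluster data.

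The vertices of $T^+$ are at $s=x_1,\dots,x_a$. By Lemma \ref{lem:essential}, the essential components are $\Gamma_1,\dots,\Gamma_a$, where $\Gamma_j$ has multiplicity $p^j$ or $2p^j$. The edge between the $j$th and $(j+1)$th vertices has $\kappa$ odd. So $\Gamma_j$ and $\Gamma_{j+1}$ are joined by a single chain, and their distance is $(x_{j+1}-x_j)/2$.

By Lemma \ref{lem:invariants}, the reduction type determines these differences. Since $\sum_j(p^j-p^{j-1})x_j=(n-1)b_a$ is fixed, it determines every $x_j$, and hence every $b_j$. So different tuples give different reduction types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If every orbit is mild, the bound in Theorem \ref{thm:count}(i) equals $1$. The converse is Proposition \ref{prop:counter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
If $p^2>2g+1$, then $p^2>2g+2$ by parity, so every orbit of roots is mild. Suppose $p^2\leq2g+1$. The roots of the Eisenstein polynomial $x^{p^2}+\pi_K^2x+\pi_K$ form an orbit of size $p^2$. The derivative has valuation at least $2$ at each root, so the Swan conductor is at least $p^2+1$. Let $\Omega$ be the union of this orbit and $2g+1-p^2$ fixed points, and apply Theorem \ref{thm:main}.
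\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
A disc $D$ meeting $\Rcal$ has the same stabiliser as $D\cap\Rcal$, so the two meanings of $o(D)$ agree. The case $p\nmid|X|$ was noted at the start of Section \ref{sec:degrees}. Otherwise $a=1$, and $y_1$ is the mean depth of $D(r,d_\s)$. We have $m_X=p\,o_X$ on $(x_1,y_1]$ and $m_X=o_X$ elsewhere. On this interval $o^*=o$, so by \eqref{eq:dt} and \eqref{eq:sum} the depths at its two ends differ by
\[
\int_{x_1}^{y_1}o\,ds=\frac{\Sw_X}{(p-1)|X|}.\qedhere
\]
\end{proof}

\subsection{Examples}
In these examples $K$ is the completion of $\Q_p^{\mathrm{ur}}$. The first shows that the abstract permutation group cannot replace the Swan conductor, even for mild orbits.

\begin{eg}
Let $p=3$, and consider
\[
y^2=(x^2-1)(x^3-3)\qquad\text{and}\qquad y^2=(x^2-1)\bigl(x(x-3)^2-9\bigr).
\]
In both cases $\Rcal$ has depth $0$, and the roots of the cubic form a cluster of depth $\frac56$ on which $\GK$ acts through $S_3$. The second cubic is the minimal polynomial of $\pi^2$, where $\pi^3=3\pi+3$. The Swan conductors are $3$ and $1$, so by Theorem \ref{thm:degrees} the degree jumps at depth $\frac13$ and $\frac23$ respectively.

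By Theorem \ref{thm:fibre}, each special fibre has a component of genus $1$ and multiplicity $1$. In the first it meets a component of multiplicity $6$, which has tails of multiplicities $2$ and $3$. In the second it meets a component of multiplicity $3$, which has two tails of multiplicity $1$.
\end{eg}

\begin{eg}\label{eg:genus4details}
We return to Example \ref{eg:genus4}. Replacing $\pi$ by $\zeta\pi$ changes $\pi^4$ by an element of valuation $\frac{11}{18}$ if $\zeta$ has order $9$, and of valuation $\frac{17}{18}$ if $\zeta$ has order $3$. The corresponding changes in $\pi^3$ have valuations $\frac56$ and $\infty$. So the cluster data agree. The Swan conductor is $18$, and both discriminants have valuation $50$.

For $C_1$ there is one vertex, with $s=\frac49$, $e_\xi=9$ and $\nu=4$. Its non-empty tails are one of type $(1;\frac29,-\infty)$ and two of type $(1;\frac49,+\infty)$.

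For $C_2$ the degree jumps from $1$ to $3$ at $s=\frac13$. By \eqref{eq:disc} it jumps to $9$ at $s=\frac{13}{27}$. The values of $e_\xi\nu$ are $9$ and $39$, so the central components have multiplicities $6$ and $18$. They are joined by a chain of type $(3;\frac32,\frac{13}6)$. The first has tails of types $(1;\frac16,-\infty)$ and $(2;\frac23,+\infty)$. The second has tails of types $(6;\frac{26}3,+\infty)$ and $(9;\frac{39}2,+\infty)$.

This gives the graphs in Example \ref{eg:genus4}. When the dual graph is a tree whose multiplicities $N_i$ have no common factor, the component group has order $\prod_iN_i^{d_i-2}$, where the $d_i$ are the valencies \cite[\S9.6]{BLR}. Here the orders are $9$ and $1$.
\end{eg}

Finally, in the absence of mildness the cluster data need not even decide whether $C$ has a rational point.

\begin{eg}
Let $\pi^{p^2}=p$. Let $f_1=p\,(x^{p^2}-p^{p+1})(x^{p^2}-p^{p+2})$, whose roots are the conjugates of $\pi^{p+1}$ and $\pi^{p+2}$. Let $f_2$ be $p$ times the product of the minimal polynomials of $\pi^p+\pi^{p+1}$ and $\pi^p+\pi^{p+2}$. If two embeddings differ on $\pi^p$, the difference has valuation $\frac1p+\frac1{p-1}$. The corresponding differences of roots of $f_1$ have valuation at most $\frac{p+2}{p^2}+\frac1{p(p-1)}$, which is smaller. So the two curves $y^2=f_i(x)$ have the same cluster data.

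The first curve has the point $(0,p^{p+2})$. On the other hand, $v(f_2(x))=1+2p^2\min\{v(x),\frac1p\}$ is odd for every $x\in K$, and the leading coefficient $p$ is not a square. So the second curve has no $K$-rational point.
\end{eg}

\end{document}
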